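# Sharp bounds for unique-maximum versus conflict-free and odd colorings of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheilaris, Keszegh and Pálvölgyi bounded the unique-maximum chromatic number (treedepth) of a tree by a cubic function of its odd chromatic number, and hence of its conflict-free chromatic number. We find the asymptotically optimal bound in both cases. The largest treedepth of a tree with a conflict-free $k$-coloring is $(\rho-o(1))k$, where $\rho=2.2618\ldots$ is an explicit constant. The best previous bounds on this constant were $1.58$ and $3.62$. The largest treedepth of a tree with an odd $k$-coloring is $(\frac12+o(1))k^2$.

## 1. Introduction

A vertex coloring of a graph is

- *unique-maximum* if on every path the largest color occurs exactly once;
- *conflict-free*, or *linear*, if on every path some color occurs exactly once;
- *odd*, or a *parity vertex coloring*, if on every path some color occurs an odd number of times.

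We denote the least numbers of colors by $\mathrm{td}$, $\mathrm{CF}$ and $\mathrm{ODD}$, since the first equals the treedepth. Clearly $\mathrm{ODD}\le\mathrm{CF}\le\mathrm{td}$. Logarithms are binary, $[n]=\{1,\dots,n\}$, and $B_d$ is the complete binary tree with $d$ levels.

### Previous results

The main theorem on trees of Cheilaris, Keszegh and Pálvölgyi [1] states that
$$\mathrm{CF}(T)\ge \mathrm{ODD}(T)\ge \mathrm{td}(T)^{1/3}-O(1).$$
They also showed that $\mathrm{td}(B_d)/\mathrm{CF}(B_d)$ has limit at least $\log 3\approx1.58$.

For conflict-free colorings, Kun, O'Brien, Pilipczuk and Sullivan [2] proved that trees of maximum degree $\Delta\ge3$ satisfy
$$\mathrm{td}(T)\le(\log\Delta)\,\mathrm{CF}(T). \tag{1}$$
Hilaire, Krnc, Milanič and Raymond [4] combined this with a result of Czerwiński, Nadara and Pilipczuk [3]. They obtained $\mathrm{td}(T)\le c\,\mathrm{CF}(T)$ for all trees, with $c=(\log3)^2/\log\frac{1+\sqrt5}2\approx3.62$. To my knowledge, the lower bound $\log 3$ has not been improved for trees.

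A factor of $2$ for all graphs was raised as a possibility in [1] and conjectured in [2]. Hodor and Micek [5] recently disproved this conjecture using chordal graphs with large cliques.

For odd colorings, Soukup [6] showed that subdivisions of $B_d$ need at least $\sqrt d+\frac14\log d-\frac12$ colors, and that $n$-vertex binary trees need more than $(\log n)^{1/3}$. I know of no improvement of the exponent $1/3$ in the theorem of [1].

### New results

Define
$$\rho=\min_{\lambda>1}\frac{\log(\lambda^3-\lambda^2-\lambda+3)}{\log\lambda}=2.2618\ldots$$

**Theorem 1.** Every tree satisfies $\mathrm{td}(T)<\rho\,\mathrm{CF}(T)$. Conversely, for every $k\geq2$ there is a tree $T$ of maximum degree at most $5$ with
$$\mathrm{CF}(T)\le k\qquad\text{and}\qquad \mathrm{td}(T)\ge\rho k-O(k^{2/3}\log k).$$

In particular, the factor-$2$ conjecture fails already for trees. We also obtain the optimal constant for every degree bound.

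**Corollary 2.** The supremum of $\mathrm{td}/\mathrm{CF}$ over trees of maximum degree at most $\Delta$ is $\log3$ for $\Delta=3$, is $2$ for $\Delta=4$, and is $\rho$ for every $\Delta\ge5$.

The case $\Delta=3$ is due to [1, 2]. The other cases are new.

**Theorem 3.** Every tree $T$ of treedepth $d$ satisfies
$$\mathrm{ODD}(T)\ge\sqrt{2d}-2\log d-2 .$$
Conversely, $B_d$ has a subdivision, necessarily of treedepth at least $d$, with
$$\mathrm{ODD}\le\sqrt{2d}+\log d+5 .$$

Sections 3 and 4 prove Theorem 1 and Corollary 2. Section 5, which is independent of them, proves Theorem 3.

## 2. Preliminaries

A *subtree* is a connected subgraph. In a rooted tree, the *top* of a subtree is its vertex closest to the root.

Treedepth is minor-monotone. For a tree $T$ with at least two vertices, $\mathrm{td}(T)$ is one plus the minimum over $v$ of the largest treedepth of a component of $T-v$. We use three facts.

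**(T1)** A tree containing two disjoint subtrees of treedepth at least $d$ has treedepth at least $d+1$. Indeed, deleting a vertex leaves one of them intact.

**(T2)** A tree of treedepth $d+1\ge2$ has an edge whose deletion leaves two trees of treedepth at least $d$. To see this, let each vertex $v$ choose an incident edge leading to a component of $T-v$ of treedepth at least $d$. There are fewer edges than vertices, so some edge is chosen twice.

**(T3)** A tree of treedepth $d$ has a subtree with $2^{d-1}$ vertices and maximum degree at most $d-1$. This follows by induction from a theorem of Katchalski, McCuaig and Seager [7, Theorem 2.1]: a subgraph-minimal tree of treedepth $d\ge2$ consists of two subgraph-minimal trees of treedepth $d-1$ joined by an edge.

### The constant

Put
$$\xi(\lambda)=\lambda^3-\lambda^2-\lambda+2,\qquad R(\lambda)=\frac{\log(1+\xi(\lambda))}{\log\lambda}.$$
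The function $\xi$ increases on $[1,\infty)$. It equals $2$ at $\varphi=1.6180\ldots$ and $3$ at $\tau=1.8392\ldots$. We have
$$R(\varphi)=2.283\ldots,\qquad R(\sqrt3)=2.261\ldots,\qquad R(\tau)=2.274\ldots$$

By Descartes' rule of signs for real exponents, $\lambda^3-\lambda^{2.27}-\lambda^2-\lambda+3$ has at most two positive zeros. The values above place two zeros in $(\varphi,\tau)$, so $R>2.27$ outside that interval. Thus the minimum $\rho$ is attained at some $\lambda_*\in(\varphi,\tau)$, and
$$\lambda_*<2<\xi(\lambda_*)<3.$$

Also, $1+\xi(\lambda)-\lambda^2$ is positive at $\varphi$ and increasing after it. Hence $2<\rho<2.27$, which is all the numerical information we need. By definition,
$$1+\xi(\lambda)\ge\lambda^\rho\quad\text{for all }\lambda>1,\text{ with equality at }\lambda_*. \tag{2}$$

## 3. The upper bound in Theorem 1

Throughout this section, $\lambda=\lambda_*$ and $\xi=\xi(\lambda_*)$.

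For a list $x$ of nonnegative numbers and a real $s\ge0$, define
$$N_s(x)=\max\Big\{\sum_i w_ix_i:\ 0\le w_i\le1,\ \sum_i w_i\le s\Big\},\qquad N=N_\xi .$$
Our lists are finite or have a decreasing geometric tail, and we pad them with zeros as needed. Thus $N_s(x)$ is the sum of the $\lfloor s\rfloor$ largest entries plus $s-\lfloor s\rfloor$ times the next one.

The quantity $N_s(x)$ is monotone in the entries, and nondecreasing and concave in $s$. With commas denoting concatenation, $N_{s+t}(x,y)\ge N_s(x)+N_t(y)$.

The first lemma uses the weighted compatible color sets of Kun et al. [2], here with a non-integer weight and no degree bound.

**Lemma 4.** If a rooted tree has a conflict-free $k$-coloring, then there is a function $\Phi$ on its vertices with $0<\Phi<(1+\xi)^k/\xi$ such that every vertex $v$, with children $v_1,\dots,v_t$, satisfies
$$\Phi(v)\ge1+N\big(\Phi(v_1),\dots,\Phi(v_t)\big). \tag{3}$$

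*Proof.* Call $X\subseteq[k]$ *compatible* with a path $P$ if every color in $X$ occurs on $P$, and every color occurring exactly once on $P$ lies in $X$. Let $S(v)$ be the family of sets compatible with some downward path starting at $v$. The coloring is conflict-free, so $\emptyset\notin S(v)$. Set
$$\Phi(v)=\sum_{X\in S(v)}\xi^{|X|-1}<(1+\xi)^k/\xi .$$

Let $v$ have color $c$, and take weights $w_i\in[0,1]$ with $\sum_i w_i\le\xi$. For each $A\subseteq[k]\setminus\{c\}$, we compare the contributions of the pair $A$, $A\cup\{c\}$ to $\Phi(v)$ and to $\sum_i w_i\Phi(v_i)$.

*Case 1: $A=\emptyset$.* We have $\{c\}\in S(v)$. No $S(v_i)$ contains $\{c\}$, since adding $v$ to a witnessing path would give a path with no unique color. The contributions are therefore $1$ and $0$.

*Case 2: $A\ne\emptyset$ and some $S(v_i)$ contains $A\cup\{c\}$.* Let $P$ be a witnessing path. Color $c$ occurs at least twice on $vP$, so both $A$ and $A\cup\{c\}$ belong to $S(v)$.

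Suppose a downward path $P'$ from another child were compatible with either set. Any color other than $c$ that is unique on $P$ or on $P'$ would lie in $A$, and so would occur on both paths. The path formed by $P'$, $v$ and $P$ would then have no unique color. Hence only $v_i$ contributes, and as $w_i\le1$ its contribution is at most the contribution to $\Phi(v)$.

*Case 3: $A\ne\emptyset$ and no $S(v_i)$ contains $A\cup\{c\}$.* The children contribute at most $\xi\cdot\xi^{|A|-1}$. If they contribute anything, then $A\cup\{c\}\in S(v)$, and this set contributes $\xi^{|A|}$.

Summing over $A$ gives (3). ∎

We next show that (3) forces $\Phi$ to grow exponentially with the treedepth. A related estimate, with $\xi=2$ and the golden ratio, appears in [3].

Let $b_d=(\lambda^{d-2},\lambda^{d-3},\dots)$. Since $\lambda^3=\lambda^2+\lambda+(\xi-2)$, we have
$$N(b_d)=\lambda^{d-1},\qquad b_{d+1}=(N(b_d),b_d)=\lambda b_d. \tag{4}$$

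**Lemma 5.** Let $x,y$ be finite lists, and let $z=N(y,b_d)$. Then
$$N(x,z,b_d)\ge N(x,y,b_{d+1}).$$

*Proof.* Write $b=b_d$. Choose optimal weights for the right side greedily. Let $r,s,m$ be their totals on $x,y,b_{d+1}$, respectively. Then $r+s+m=\xi$, and at most one of these totals is not an integer. It suffices to prove
$$N_{s+m}(z,b)\ge N_s(y)+N_m(b_{d+1}). \tag{5}$$

If $m\ge1$, then
$$\begin{aligned}
N_{s+m}(z,b)&\ge z+N_{s+m-1}(b)\\
&\ge N_s(y)+N_{\xi-s}(b)+N_{s+m-1}(b)\\
&\ge N_s(y)+N_\xi(b)+N_{m-1}(b).
\end{aligned}$$
The last step is concavity: the numbers $\xi-s$ and $s+m-1$ lie in $[m-1,\xi]$ and sum to $\xi+m-1$. By (4), the last line equals the right side of (5).

If $m<1\le s$, then
$$N_{s+m}(z,b)\ge z+N_m(b)\ge N_s(y)+2N_m(b).$$
This gives (5), because $N_m(b_{d+1})=\lambda N_m(b)$ and $\lambda<2$.

If $m<1$ and $s<1$, then $m=0$ or $s=0$. The left side of (5) is then at least $(s+m)z$, and $z$ is at least every entry of $y$ and of $b_{d+1}$. So (5) holds again. ∎

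**Lemma 6.** If a nonnegative function $\Phi$ on a rooted tree $T$ satisfies (3), then $\Phi(\text{root})\ge\lambda^{\mathrm{td}(T)-1}$.

*Proof.* For a subtree $H$, let $\partial H$ list the values $\Phi(u)$ over all $u\notin H$ whose parent is in $H$. We prove by induction on $|V(H)|$ that
$$\Phi(\operatorname{top}H)\ge N(\partial H,b_{\mathrm{td}(H)}).$$
For a single vertex this follows from (3), since $N(\partial H,b_1)\le N(\partial H)+1$.

Otherwise write $\mathrm{td}(H)=d+1$. By (T2), split $H$ into subtrees $H'$ and $H''$ of treedepth at least $d$, with $\operatorname{top}H\in H'$. Put $y=\partial H''$ and write $\partial H=(x,y)$. Then $\partial H'=(x,\Phi(\operatorname{top}H''))$.

By induction and monotonicity, $\Phi(\operatorname{top}H'')\ge z:=N(y,b_d)$. Applying the induction hypothesis to $H'$, and then Lemma 5, gives
$$\Phi(\operatorname{top}H)\ge N(x,z,b_d)\ge N(\partial H,b_{d+1}).$$
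Finally, take $H=T$ and use (4). ∎

For $k=\mathrm{CF}(T)$, Lemmas 4 and 6 together with (2) give
$$\lambda^{\mathrm{td}(T)-1}<\frac{(1+\xi)^k}{\xi}<\lambda^{\rho k-1}.$$
Hence $\mathrm{td}(T)<\rho k$.

## 4. The matching construction

A rooted tree has *gain* $g$ if the following holds for every $t\ge1$: whenever each leaf is identified with the root of its own tree of treedepth at least $t$, the result has treedepth at least $t+g$. Gains add when trees are stacked in this way. They are preserved by subdividing edges and by extending leaves into paths.

An *$h$-labeling* of a rooted tree assigns a set $X\subseteq[h]$ to each leaf, subject to one condition:

> For each $X$, the lowest common ancestors of pairs of distinct leaves labeled $X$ lie at no more than $|X|$ different depths.

We first find trees of large gain that have $h$-labelings with small $h$. We then turn labelings into conflict-free colorings.

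### 4.1 A tree with an efficient labeling

Take an alphabet $\{1,2,3,3'\}$ whose letters have costs $1,2,3,3$. The cost of a word is the sum of the costs of its letters. Let $J_D$ be the prefix tree of the words all of whose proper prefixes have cost less than $D$. It has height $D$ and at most $4^D$ leaves. Each leaf has cost between $D$ and $D+2$.

**Lemma 7.** The tree $J_D$ has gain $D$.

*Proof.* Attach trees of treedepth at least $t$ at the leaves. We show, from the leaves upward, that the subtree rooted at a word of cost $c$ has treedepth at least $\ell=t+D-c$. This is clear at the leaves.

At an internal vertex $v$, the four child subtrees have treedepths at least $\ell-1,\ell-2,\ell-3,\ell-3$. By (T1), $v$ together with the last two has treedepth at least $\ell-2$. Adding the second gives at least $\ell-1$, and adding the first gives at least $\ell$. ∎

**Lemma 8.** For large $D$, the tree $J_D$ has an $h$-labeling with $h=D/\rho+O(\log D)$.

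*Proof.* A *pattern* is a word over the alphabet extended by a wildcard $\bullet$. It *covers* a leaf if it has the same length and agrees with the leaf at every non-wildcard position. Two leaves covered by the same pattern first differ at a wildcard. So if the pattern has $a$ wildcards, their lowest common ancestor lies at one of $a$ fixed depths.

We cover the leaves by random patterns. Write $\beta(m,p,j)=\binom mjp^j(1-p)^{m-j}$. By Stirling's formula, there is an absolute constant $c_0>0$ such that
$$\beta(m,p,j)\ge\frac{c_0}{\sqrt{m+1}}\quad\text{if }\ \tfrac15\le p\le\tfrac45,\ \ 0\le j\le m,\ \ |j-mp|\le3. \tag{6}$$

Let $k=\lceil D/\rho\rceil$. The *type* of a leaf is $(n_1,n_2,n_3)$, where $n_i$ counts its letters of cost $i$. Fix a type, and let $\kappa=n_1+2n_2+3n_3\in[D,D+2]$. Define
$$\mu(\lambda)=n_1\lambda^{-2}+n_2\lambda^{-1}+n_3,\qquad \theta(\lambda)=\frac{\xi(\lambda)}{1+\xi(\lambda)}.$$
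Since $2<\rho<2.27$, for large $D$ we have
$$\mu(\tfrac32)\ge\frac\kappa3>\frac{13}{21}k=k\,\theta(\tfrac32),\qquad
\mu(2)\le\frac\kappa3<\frac45k=k\,\theta(2).$$
So we may choose $\lambda\in[\frac32,2]$ with $\mu(\lambda)=k\theta(\lambda)$. Write $\xi,\theta$ for the values at this $\lambda$, and put
$$a_1=\lfloor n_1\lambda^{-2}\rfloor,\qquad a_2=\lfloor n_2\lambda^{-1}\rfloor,\qquad a=a_1+a_2+n_3 .$$
Then $k\theta-2\le a\le k\theta$.

Choose a pattern of length $n_1+n_2+n_3$ with independent symbols distributed as
$$\Pr(1)=\lambda^{-1}-\lambda^{-3},\qquad \Pr(2)=\lambda^{-2}-\lambda^{-3},\qquad \Pr(\bullet)=\xi\lambda^{-3}.$$
These probabilities sum to $1$ by the definition of $\xi$.

Let $q$ be the probability that the pattern covers a given leaf of this type and has exactly $a$ wildcards. Count only the patterns with $a_1$ wildcards on the leaf's letters $1$ and $a_2$ wildcards on its letters $2$. This gives
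$$q\ge\xi^a\lambda^{-\kappa}\,\beta(n_1,\lambda^{-2},a_1)\,\beta(n_2,\lambda^{-1},a_2).$$
Also $\binom ka\xi^a=(1+\xi)^k\beta(k,\theta,a)$. By (2), $(1+\xi)^k\lambda^{-\kappa}\ge\lambda^{\rho k-\kappa}\ge\frac14$. Hence (6) yields
$$q\binom ka\ge\frac{c_0^3}{4}(D+1)^{-3/2}.$$

Sample $D^3\binom ka$ patterns independently, and keep those with exactly $a$ wildcards. A given leaf of this type remains uncovered with probability $\exp(-\Omega(D^{3/2}))$. There are at most $4^D$ leaves, so for large $D$ some outcome covers all leaves of this type.

There are at most $(D+1)^3$ types. We thus obtain a cover of all leaves that has, for each $a$, at most $(D+1)^6\binom ka$ patterns with $a$ wildcards. Set $h=k+\lceil6\log(D+1)\rceil$. We can assign distinct sets $X\subseteq[h]$ to the patterns so that $|X\cap[k]|$ equals the number of wildcards. Label each leaf by the set assigned to a pattern covering it. ∎

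### 4.2 From labelings to colorings

**Proposition 9.** Let $D\ge2$. Let $J$ be a rooted tree of height at most $D$ and gain $D$, with at most $b\le4$ children per vertex. Suppose $J$ has an $h$-labeling with $h\le D$. Then there is a tree $T$ of maximum degree at most $b+1$ with
$$\mathrm{td}(T)>D^3\qquad\text{and}\qquad \mathrm{CF}(T)\le D^2h+O(D^2\log D).$$

We stack copies of $J$ and color each copy by depth, using $D$ colors. Only $h$ colors per copy will have to be withdrawn from later use, and which ones depends on the branch taken.

Recording a branch by a set of colors, and reusing local colors in successive layers, are ideas from [1, 2]. Branch-dependent palettes and paths encoding subsets also appear in [5].

*Proof.* **Step 1: a stage.** Extend the leaves of $J$ by paths, keeping their labels, so that all leaves have depth $D$. Call the resulting tree $G$. For $i\in[D]$, *level* $i$ of $G$ is the set of vertices at depth $i-1$. The leaves belong to no level.

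For each label $X$, choose $Y_X\subseteq[D]$ with $|Y_X|=|X|$ that contains the levels of all lowest common ancestors of distinct leaves labeled $X$. Since $h\le D$, there is a permutation $\pi_X$ of $[2D]$ with
$$\pi_X(X)=Y_X,\qquad \pi_X([h]\setminus X)\subseteq[2D]\setminus[D]. \tag{7}$$

**Step 2: a round.** We build a colored tree $Q$ from $D$ stages of copies of $G$. It uses the *working colors* $[D]\times[2D]$. Each copy has a *state*, which is a permutation of $[2D]$. Stage $1$ consists of one copy, whose state is the identity.

In a stage-$j$ copy with state $\omega$, give level $i$ the color $(j,\omega(i))$. A leaf of this copy labeled $X$ receives the state $\omega\circ\pi_X$. If $j<D$, identify this leaf with the root of a stage-$(j+1)$ copy having that state.

Let $L=\lceil\log((2D)!)\rceil$. Fix an injection $\omega\mapsto E(\omega)$ from states to subsets of a set of $L$ new *tail colors*. Replace each stage-$D$ leaf of state $\omega$ by a downward path. This path uses each color of $E(\omega)$ once and then ends in a vertex of a new *marker color*. This completes $Q$, which has gain $D^2$ and height at most $D^2+L$.

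The path from the root to a leaf $z$ of $Q$ determines labels $X_1,\dots,X_D$ and states $\omega_1,\dots,\omega_{D+1}$, where $\omega_{j+1}=\omega_j\circ\pi_{X_j}$. Define the set of colors *retired at $z$* by
$$A(z)=\{(j,\omega_{j+1}(a)):\ j\in[D],\ a\in[h]\}.$$
It has $Dh$ elements. From (7) we obtain:

$(*)$ Let $a\in[h]$. If $a\in X_j$, the color $(j,\omega_{j+1}(a))$ occurs exactly once on the root–$z$ path, namely at level $\pi_{X_j}(a)$ of stage $j$. If $a\notin X_j$, it does not occur on that path.

**Claim.** For distinct leaves $z,z'$ of $Q$, some tail color or some color of $A(z)\cap A(z')$ occurs exactly once on the $z$–$z'$ path.

Use primes for the labels and states of $z'$. If $\omega_{D+1}\ne\omega'_{D+1}$, take a tail color in $E(\omega_{D+1})\triangle E(\omega'_{D+1})$.

Suppose next that the final states agree but the label sequences differ. Let $j$ be the largest index with $X_j\ne X'_j$. Canceling the later permutations gives $\omega_{j+1}=\omega'_{j+1}$. Take $a\in X_j\triangle X'_j$. The color $(j,\omega_{j+1}(a))$ is retired at both leaves. By $(*)$, it occurs once on one root path and never on the other. It therefore occurs exactly once on the $z$–$z'$ path.

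In the remaining case all labels agree, and hence so do all states. Let $w$ be the lowest common ancestor of $z$ and $z'$. It lies on a level of a copy of $G$, say in stage $j$. The two root paths exit this copy through distinct leaves labeled $X_j$. So the level of $w$ is $\pi_{X_j}(a)$ for some $a\in X_j$. By $(*)$, the color of $w$ is retired at both leaves and occurs nowhere else on either root path. This proves the claim.

**Step 3: recycling colors.** Stack $D$ rounds of copies of $Q$. Round $1$ is a single copy. For $s<D$, each leaf in round $s$ is joined by an edge to the root of its own copy in round $s+1$. Each round has its own $L$ tail colors and its own marker color, shared by the copies in that round.

Each copy realizes its working colors through a *palette*, an injection from $[D]\times[2D]$ to actual colors. The first copy uses $2D^2$ colors. For each later round, reserve $Dh$ new colors. The copy below a leaf $z$ inherits the palette of the copy containing $z$, except that $A(z)$ is mapped bijectively to the new colors of its round. Consequently, an actual color retired at $z$ never appears below $z$.

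Finally, subdivide every edge inside every copy of $Q$ once. Consider the edge from a vertex at depth $t$ in its copy to its $i$-th child. Give its subdividing vertex the *local color* $\langle t,i\rangle$. The local colors are new and are shared by all rounds. Call the resulting tree $T$.

**Step 4: verification.** Let $P$ be a path in $T$ whose top lies in a copy $Q_0$ of round $s$. Then $P$ meets no other copy of round $s$, and it contains at most two leaves of $Q_0$.

- If it contains exactly one, the marker color of round $s$ is unique on $P$.
- If it contains two, say $z$ and $z'$, the claim gives a color that is unique on $P\cap Q_0$. This color appears below neither $z$ nor $z'$, so it is unique on $P$.
- If it contains none, then $P\subseteq Q_0$. Either $P$ is a single vertex, or it contains a subdividing vertex. In the latter case, a highest subdividing vertex of $P$ has a unique local color.

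So the coloring is conflict-free. The number of colors is at most
$$2D^2+D(Dh+L+1)+4(D^2+L)=D^2h+O(D^2\log D).$$
The tree $T$ has gain $D^3$, so $\mathrm{td}(T)>D^3$. Every vertex has at most $b$ children. ∎

### 4.3 Completing the proofs

*Proof of Theorem 1.* The upper bound was proved in Section 3. For all large $D$, Lemmas 7 and 8 and Proposition 9 give a tree of maximum degree at most $5$ with
$$\mathrm{td}>D^3,\qquad \mathrm{CF}\le D^3/\rho+CD^2\log D,$$
where $C$ is an absolute constant. Given a large $k$, take the largest $D$ for which the last expression is at most $k$. Then $D^3\ge\rho k-O(k^{2/3}\log k)$. Small values of $k$ are absorbed by the error term. ∎

*Proof of Corollary 2.* Only $\Delta=4$ remains, and there the upper bound is (1).

For the lower bound, define $J_D$ using letters $1,2,2'$ of costs $1,2,2$. It has gain $D$, by two applications of (T1) as in Lemma 7.

Repeat the proof of Lemma 8 with $k=\lceil D/2\rceil$ and the fixed distribution
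$$\Pr(1)=\tfrac5{16},\qquad\Pr(2)=\Pr(2')=\tfrac1{16},\qquad\Pr(\bullet)=\tfrac9{16}.$$
A leaf of type $(n_1,n_2)$ has cost $\kappa=n_1+2n_2\in\{D,D+1\}$. Take $a_1=\lfloor3n_1/8\rfloor$, $a_2=\lfloor3n_2/4\rfloor$ and $a=a_1+a_2$. Then $|a-3k/4|\le3$, and by (6),
$$q\binom ka\ge4^k2^{-\kappa}\,\beta(n_1,\tfrac38,a_1)\,\beta(n_2,\tfrac34,a_2)\,\beta(k,\tfrac34,a)=\Omega(D^{-3/2}).$$
The sampling argument is unchanged and gives an $h$-labeling with $h=D/2+O(\log D)$. Proposition 9 with $b=3$ now gives trees of maximum degree at most $4$ with $\mathrm{td}/\mathrm{CF}\ge2-o(1)$. ∎

## 5. Odd colorings: proof of Theorem 3

### 5.1 The lower bound on the number of colors

**Lemma 10.** Let $\Delta\ge1$. A rooted tree with an odd $k$-coloring and at most $\Delta$ children per vertex has at most $(k\Delta)^k\,2^{k(k+1)/2}$ vertices.

*Proof.* The *parity vector* of a path records, in $\mathbb F_2^k$, how often each color occurs on it. It is nonzero for every path. Let $p(v)$ be the parity vector of the root–$v$ path. As observed in [1, 6], distinct vertices $u,u'$ satisfy $p(u)\ne p(u')$ in each of the following cases.

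(a) One is an ancestor of the other. Then $p(u)+p(u')$ is the parity vector of the $u$–$u'$ path with its top removed.

(b) The vertex $u$ has the same color as the lowest common ancestor of $u$ and $u'$. Then $p(u)+p(u')$ is the parity vector of the $u$–$u'$ path with $u$ removed.

Number the children of each vertex. For a vertex $v$, take the lowest occurrence of each color that appears on the root–$v$ path. List these vertices from bottom to top as $u_1=v,u_2,\dots,u_j$. The *code* of $v$ consists of

- the colors of $u_1,\dots,u_j$, in order;
- the vectors $p(u_1),\dots,p(u_j)$;
- for each $i\ge2$, the index of the child of $u_i$ that lies on the path.

Suppose distinct vertices $v,v'$ have the same code. By (a), neither is an ancestor of the other. Let $w$ be their lowest common ancestor. The lowest occurrences of the color of $w$ on the two root paths are $u_i$ and $u'_i$, for the same index $i$. Both lie at or below $w$, so their lowest common ancestor is $w$.

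Since $p(u_i)=p(u'_i)$, case (b) forces $u_i=u'_i=w$. But then the code says that both paths continue to the same child of $w$, a contradiction. So the code determines the vertex.

We now count codes. There are at most $k\cdot k!\le k^k$ color sequences and at most $\Delta^k$ sequences of child indices. There are at most $2^k$ choices for $p(u_1)$.

Strictly below $u_i$, the path uses only the colors of $u_1,\dots,u_{i-1}$. Thus $p(u_i)+p(u_1)$ is supported on $i-1$ known coordinates, which leaves at most $2^{i-1}$ choices for $p(u_i)$. Multiplying these counts proves the lemma. ∎

Let $d=\mathrm{td}(T)$ and $k=\mathrm{ODD}(T)\le d$. Applying Lemma 10 to the subtree given by (T3) yields
$$2^{d-1}\le d^{2k}\,2^{k(k+1)/2}.$$
Therefore
$$2d\le k^2+k+4k\log d+2\le(k+2\log d+2)^2,$$
which is the first assertion of Theorem 3.

Lemma 10 also shows that every $n$-vertex binary tree has $\mathrm{ODD}\ge\sqrt{2\log n}-O(\log\log n)$. This improves the bound $(\log n)^{1/3}$ of [6].

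### 5.2 The construction

The case $d=1$ is trivial, so let $d\ge2$ and $m=\lceil\sqrt{2d}\,\rceil+1$. Since $\binom m2\ge d$, we can choose distinct pairs $(j_s,i_s)$, for $s\in[d-1]$, with
$$1\le i_s<j_s\le m,\qquad j_1\ge j_2\ge\dots\ge j_{d-1}.$$

Subdivide each edge of $B_d$ once. Number the resulting *layers* $0,\dots,2d-2$, starting from the root. For each $s\in[d-1]$:

- give every vertex of layer $2s-2$ the color $j_s$;
- in layer $2s-1$, give left children the color $i_s$ and right children the color $0$.

Give the leaves the color $0$.

Now subdivide every edge once more. A new vertex between layers $t-1$ and $t$ is a *clock vertex of index $t$*. Color it, from a separate palette, by the exponent $\nu(t)$ of the largest power of $2$ dividing $t$. Every nonempty finite interval of positive integers has a unique element maximizing $\nu$.

The total number of colors is at most
$$(m+1)+(\log d+2)\le\sqrt{2d}+\log d+5 .$$

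Suppose that every color occurs an even number of times on some path $P$. Then $P$ has at least two vertices, so it contains a clock vertex. If $P$ ran only downward, its clock indices would form an interval, and some clock color would be unique.

So $P$ consists of a top vertex $w$, in some layer $2s-2$, and two nonempty downward arms. The clock indices on the arms form intervals $[2s-1,t]$ and $[2s-1,t']$. We must have $t=t'$, since otherwise their symmetric difference is a nonempty interval and some clock color occurs an odd number of times. Thus both arms meet each of the layers $2s-1,\dots,t-1$, and neither meets a layer beyond $t$.

Consider the color $j=j_s$ of $w$. For $u\ge s$ we have $i_u<j_u\le j$. So below $w$, color $j$ occurs only on the layers $2u-2$ with $j_u=j$, and it fills those layers. It follows that $w$ and the layers $2s-1,\dots,t-1$ together contribute an odd number of occurrences of $j$ to $P$.

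Layer $t$ must therefore have color $j$. That is, $t=2u-2$ for some $u>s$ with $j_u=j$. Then $j_s=\dots=j_u$, so the colors $i_s,\dots,i_u$ are distinct and differ from both $j$ and $0$.

Hence, among the layers that $P$ meets, color $i_s$ appears only in layer $2s-1$. In that layer $P$ contains one left child and one right child. So $i_s$ occurs exactly once on $P$, a contradiction.

The coloring is therefore odd, which completes the proof of Theorem 3. ∎
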